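# Regular stars in geodesic Laplacian growth lose stability at an explicit threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geodesic Laplacian path model of Carleson and Makarov, finitely many curves grow towards $\infty$ along hyperbolic geodesics, and a parameter $\eta$ governs how strongly they compete. Carleson and Makarov found the value of $\eta$ at which the regular three-armed star becomes unstable. We solve the stability problem for every number of arms. The $n$-armed star attracts all nearby configurations if $\eta<\eta_n$, and almost every nearby configuration leaves it if $\eta>\eta_n$. Here $\eta_n=n/(n-2)$ for even $n$, and $\eta_n$ is given by an explicit integral for odd $n$. If $n/(n-1)<\eta<\eta_n$, the star also suppresses any number of additional short arms. Hence $\eta$ does not determine the number of surviving arms: in the case corresponding to diffusion limited aggregation, four and five survivors both occur on open sets of initial data.

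## 1 Introduction

Many patterns grow only at their tips, at a rate set by a harmonic field. The geodesic Laplacian path model [1] is a deterministic description of such growth. It has been used for thin fingers and stream networks [3, 5], and it is a small-particle limit of random aggregation [6].

The arms of a cluster screen one another, and a basic question is how many can coexist. The natural candidates for long-time limits are the regular stars, whose $n$ arms are straight, equally long and equally spaced. These solve the model for every $n$ and $\eta$, so the question is which of them are stable.

A perturbed star has curved arms, and the field at each tip depends on the whole history of the growth. The linearised problem is therefore an equation with memory, which could have oscillating unstable modes. We compute its characteristic function, show that such modes never occur, and pass to the nonlinear model.

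## 2 Preliminaries

### 2.1 Loewner's equation

We work on the half-cylinder $\mathcal C=\{\operatorname{Im}w>0\}/2\pi\mathbb Z$.

**Definition 2.1.** A *configuration* $K_0$ is the union of $k\ge2$ needles $[0,\ell_je^{-i\vartheta_j}]$ with distinct directions, and a closed disc about $0$ of radius $\varrho\in[0,\min_j\ell_j)$. Let $\Phi_0:\mathcal C\to\mathbb C\setminus K_0$ be the conformal map with $\Phi_0(w)\sim r_0e^{-iw}$ at $i\infty$, where $r_0>0$. Let $\phi_j(0)$ be the preimage of the $j$th tip.

Given continuous positive weights $p_j(t)$ with sum $1$, geodesic growth is described by [1]

$$\partial_t\Phi_t=V_t\,\Phi_t',\qquad V_t(w)=-\sum_l p_l(t)\cot\frac{w-\phi_l(t)}2,\tag{2.1}$$

$$\dot\phi_j=\sum_{l\ne j}p_l\cot\frac{\phi_j-\phi_l}2.\tag{2.2}$$

The cluster is $K_t=\mathbb C\setminus\Phi_t(\mathcal C)$. Its tips, and the second derivatives there, are

$$a_j(t)=\lim_{y\downarrow0}\Phi_t(\phi_j+iy),\qquad \Phi_t''(\phi_j)=\lim_{y\downarrow0}\frac{\Phi_t'(\phi_j+iy)}{iy}.$$

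### 2.2 Laplacian path model

**Definition 2.2.** Let $\eta\in\mathbb R$. The *geodesic Laplacian path model* consists of (2.1), (2.2) and

$$p_j=\frac{\beta_j^\eta}{\sum_l\beta_l^\eta},\qquad \beta_j(t)=\frac1{|\Phi_t''(\phi_j(t))|}.\tag{2.3}$$

An arm *survives* if its length tends to infinity.

The solution exists for all time and is unique (Proposition 3.4). The $j$th tip has speed $2p_j/\beta_j$, which is proportional to $\beta_j^{\eta-1}$.

*Remark.* We follow the convention of [6], so our $\eta$ exceeds that of [1] by one. Growth proportional to the harmonic measure of the tips, as in diffusion limited aggregation (DLA), is the case $\eta=3/2$.

The *regular $n$-star* is the solution

$$\Phi_t=e^t\Phi_*,\qquad \Phi_*(w)=\Big(\cos\frac{nw}2\Big)^{2/n},\qquad p_j=\frac1n,\qquad \phi_j=\phi_j^*=\frac{2\pi j}n.$$

For this solution $V_t(w)=V_*(w)=-\cot(nw/2)$ and $r_0=r_*=2^{-2/n}$.

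Derrida and Hakim [2] studied the simpler model in which the arms are forced to stay straight. There six is the borderline number of needles in the DLA case. Selander [8] proved convergence to a star for geodesic growth with fixed weights.

The closest result to ours is Theorem 5 of Carleson and Makarov [1]. It says that the regular three-star is stable for $1<\eta<18/(3+4\log2)$ and unstable above this range. They also treated two arms growing from the end of a half-line. According to the account in [6], the geodesic model has seen little progress since, and we know of no stability theorem for it with four or more arms.

### 2.3 Main results

For $|\mu|\le1$ and $n\geq 2$ define

$$h(\mu)=1+\mu\int_0^\infty\frac{e^{-2v}\sinh\mu v}{\cosh v}\,dv,\qquad 
\eta_n=\begin{cases}\dfrac n{n-2}&n\text{ even},\\[2mm]\dfrac n{n-2h(1/n)}&n\text{ odd},\end{cases}$$

where $\eta_2=\infty$. Since $h(1/3)=\frac54-\frac13\log2$, the value $\eta_3$ is the threshold of [1].

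| $n$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $\eta_n$ | $\approx3.118$ | $2$ | $\approx1.674$ | $3/2$ | $\approx1.402$ | $4/3$ |

**Definition 2.3.** A configuration with $k\ge n$ needles is *$\varepsilon$-close to the $n$-star* if $|\ell_j-1|<\varepsilon$ and $|\vartheta_j-2\pi j/n|<\varepsilon$ for $j\le n$, while $\varrho$ and all other lengths are less than $\varepsilon$. We call the first $n$ arms *long* and the others *short*.

The long arms *converge to the star* if there is $\theta\in\mathbb R$ such that $p_j\to1/n$ and $\phi_j\to\phi_j^*+\theta$ exponentially fast for all $j\le n$.

**Theorem 2.4.** *Let $k=n\ge2$.*

1. *If $\eta<\eta_n$, there is $\varepsilon>0$ such that the arms of every $\varepsilon$-close configuration converge to the star. Moreover, $e^{-t}K_t$ converges to a regular $n$-star in the Hausdorff metric.*
2. *If $\eta>\eta_n$, there are $\varepsilon,\delta>0$ such that, for Lebesgue-almost every $\varepsilon$-close configuration with $\varrho=0$, we have $\sup_t\max_j|p_j(t)-1/n|>\delta$.*
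3. *If $n\ge4$ is even and $\eta=\eta_n$, the star lies on a curve of self-similar solutions with unequal weights. It is therefore not asymptotically stable.*

**Theorem 2.5.** *Let $k>n\ge2$.*

1. *If $n/(n-1)<\eta<\eta_n$, there is $\varepsilon>0$ such that, from every $\varepsilon$-close configuration, the long arms converge to the star and the short arms have bounded length. Exactly $n$ arms survive.*
2. *If $k=n+1$ and $1<\eta<n/(n-1)$, there is no solution in which $n$ arms converge to the star and the remaining arm has bounded length.*

Since $\eta_n\ge n/(n-2)$, we obtain the following.

**Corollary 2.6.** *Let $\eta>1$. Every integer $n\le k$ with*

$$1+\frac1{\eta-1}<n<2+\frac2{\eta-1}$$

*is the number of surviving arms on a non-empty open set of $k$-needle configurations. For $\eta=3/2$, the regular $n$-star is asymptotically stable exactly when $n\le5$, and for $k\ge5$ both four and five survivors occur on open sets.*

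*Remark.* For even $n$, the critical perturbation lengthens alternate arms and leaves them straight. This explains why $\eta_6=3/2$ agrees with [2]. Every other mode bends the arms. We will see that mode $m$ becomes unstable when $1-1/\eta$ passes $\frac2nh(1-2m/n)$. As $1\le h\le\frac12+\log2$, all $n-1$ modes do so within a short range of $\eta$.

*Remark.* Higgs [6] showed that for $\eta>1$, and regularisation a sufficiently high power of the particle capacity, the aggregate Loewner evolution $\mathrm{ALE}(0,\eta)$ of [9] converges at each fixed time to the model above. The initial cluster there is a disc with needles attached. Our theorems describe the long-time behaviour of that limit.

*Remark.* These results are local. We do not prove an upper bound on the number of survivors from a generic configuration far from every regular star, and we do not treat $\eta=\eta_n$ for odd $n$.

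In Section 3 we write the model as a Volterra equation for the weights. Section 4 solves its linearisation, Section 5 controls the nonlinear terms, and Section 6 completes the proofs.

## 3 Analytic tools

We write $A$ for a finite positive constant whose value may change between occurrences. Set $\zeta(s)=s^{-1/2}e^{-s/3}$. A star denotes convolution on $[0,t]$, and a hat denotes the Laplace transform.

### 3.1 The backward equation at a tip

Fix $t$ and $j$, and let $w(s)$ solve $\dot w=V_{t-s}(w)$ for $0\le s\le t$. Then $\Phi_{t-s}(w(s))$ is constant. Put

$$Z=w-\phi_j(t-s),\qquad Y=-i\tan(Z/2),\qquad Q=Y^2.$$

The map $Z\mapsto Y$ takes $\mathcal C\cup\{i\infty\}$ conformally onto the right half-plane and sends $i\infty$ to $1$.

The *control* $\chi(s)$ is the list of the weights $p_l$ and the numbers $c_l=\cot\frac{\phi_j-\phi_l}2$, $l\ne j$, all evaluated at time $t-s$. Define

$$B_r(Y)=\sum_{l\ne j}\frac{p_l(1+c_l^2)}{(1+ic_lY)^r}\qquad(r=0,1,2),$$

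$$\Gamma(Y,\chi)=Y^2B_1(Y)-B_1(1)+\tfrac12(1-Y^2)\big(B_1(Y)+B_2(Y)\big).$$

Note that $\Gamma(1,\chi)=0$. For $c=\cot(d/2)$ we have

$$\cot\frac{Z+d}2-c=-\frac{iY(1+c^2)}{1+icY},\qquad \csc^2\frac{Z+d}2=\frac{(1+c^2)(1-Y^2)}{(1+icY)^2}.$$

With (2.2), these identities give

$$\dot Q=(1-Q)\big(p_j+QB_1(Y)\big),\tag{3.1}$$

$$V_{t-s}'(w)+\frac d{ds}\log\sin Z=1-i\sum_{l\ne j}p_lc_l+\Gamma(Y,\chi).\tag{3.2}$$

The two terms on the left of (3.2) have poles at the tip, and these cancel. This way of removing the singularity comes from [1, Section 4.2] and [6, Section 5.2].

We study (3.1) for general controls. Call a piecewise continuous control *$M$-admissible* if the weights are non-negative with sum $1$, the weight $p_j$ is locally bounded away from zero, and $|c_l|\le M$.

**Lemma 3.1.** *Let $\chi$ be $M$-admissible.*

1. *Suppose $Y(0)=0$, or $Y(0)$ is small with $|\arg Y(0)|\le\pi/16$. Then (3.1) has a unique solution with $\operatorname{Re}Y>0$ for $s>0$. It depends continuously on $Y(0)$, and it stays in a compact subset of $\{\operatorname{Re}Y>0\}\cup\{0\}$ determined by $M$.*
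2. *Suppose also that $p_j\ge1/M$ and $Y(0)=0$. The solution extends holomorphically to complex controls within a uniform distance $\varepsilon_0(M)$ of such a control. For any two of these,*

$$|1-Y(s)|\le Ae^{-s/2},\qquad |Y(s)-\tilde Y(s)|\le A(1+s^{-1/2})e^{-s/2}\int_0^s|\chi-\tilde\chi|.\tag{3.3}$$

*Proof.* Let $f(Q,\chi)$ be the right side of (3.1). Its non-analytic terms at $0$ start with $Q^{3/2}$, so it is Lipschitz on small sectors about the positive axis. Any solution from $0$ starts in such a sector, which gives uniqueness.

While $|Y|\le y_0$ and $|\arg Q|\le\pi/4$, with $y_0$ small,

$$\frac d{ds}\log Q=p_j(Q^{-1}-1)+B_0(1+O(|Y|)).$$

The real part is at least $B_0/2$, and the first term decreases $|\arg Q|$. Hence

$$\frac d{ds}|\arg Q|\le AB_0|Y|\le4A\frac d{ds}|Y|.$$

For small $y_0$ the solution therefore stays in the sector until $|Y|=y_0$. At that time $\operatorname{Im}Z\ge y_0$, and at all times

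$$\operatorname{Im}\dot Z=\sum_lp_l\frac{\sinh y}{\cosh y-\cos(x-\phi_l)}\ge\tanh\frac y2,\qquad w=x+iy.\tag{3.4}$$

This gives the compact set. Grönwall's inequality gives continuity in $Y(0)$, and the solution from $0$ is obtained as a limit.

Now let $p_j\ge1/M$. Then $\operatorname{Re}Y\ge A^{-1}\min(\sqrt s,1)$. By (3.4), $Q$ enters any prescribed disc about $1$ by a bounded time $s_0$. On $[0,s_0]$, Grönwall's inequality gives $|Q-\tilde Q|\le A\int_0^s|\chi-\tilde\chi|$. So a small complex perturbation stays in a slightly larger region of the same form, where Picard iteration gives holomorphic dependence.

For real controls $\operatorname{Re}\partial_Qf(1,\chi)=-1$. On a small disc about $1$ we thus have $\operatorname{Re}\partial_Qf\le-1/2$ and $|\partial_\chi f|\le A|1-Q|$. This yields (3.3) for $s\ge s_0$. To pass from $Q$ to $Y$, divide by $Y+\tilde Y$. ∎

Define

$$g_j(Y)=\log\left(-\frac{e^{i\phi_j(0)}\,\Phi_0'(\phi_j(0)+Z)}{2r_0\sin Z}\right),\qquad g_j(1)=0.$$

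This function is holomorphic in the right half-plane and, by reflection across the needle, near $0$. For the solution with $Y(0)=0$, put

$$U_t[\chi,g]=g(Y(t))+\int_0^t\Gamma(Y(s),\chi(s))\,ds.$$

For the controls in part 2 of Lemma 3.1, the bounds (3.3) and the identity $\Gamma(1,\chi)=0$ give

$$\big|U_t[\chi,g]-U_t[\tilde\chi,g]\big|\le A\int_0^t\zeta(s)\,|\chi(s)-\tilde\chi(s)|\,ds.\tag{3.5}$$

The constant depends only on $M$ and on a bound for $g$ near the trajectories. Write $U_j(t)$ for $U_t[\chi,g_j]$ evaluated at the actual control of the $j$th tip.

### 3.2 A Volterra equation for the weights

**Lemma 3.2.** *On $[0,T]$, the points $\phi_j$ stay separated by a positive distance that does not depend on the weights.*

*Proof.* We bound from below the length $D$ of an arc spanned by $r$ consecutive points, by downward induction on $r$.

If $D\le\pi$, points inside the arc contribute non-negatively to $\dot D$. This settles $r=k$. Suppose all arcs spanned by $r+1$ points have length at least $d$, and that $D\le\min(d/2,\pi)$. Then every other point is at distance at least $d/2$ from the arc, so $\dot D\ge-A(d)D$. ∎

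**Proposition 3.3.** *For any continuous positive weights,*

$$\Phi_t''(\phi_j)=-2r_0e^{t-i\phi_j(t)+U_j(t)},\qquad \dot a_j=-2p_j\Phi_t''(\phi_j),\tag{3.6}$$

*and $K_t=K_0\cup\bigcup_ja_j([0,t])$.*

*Proof.* We have $\Phi_t'(w(0))=\Phi_0'(w(t))\exp\int_0^tV_{t-s}'(w(s))\,ds$. Integrating (3.2) gives

$$\frac{\Phi_t'(\phi_j(t)+Z(0))}{\sin Z(0)}=-2r_0\exp\Big(t-i\phi_j(t)+g_j(Y(t))+\int_0^t\Gamma\,ds\Big).\tag{3.7}$$

Let $Y(0)\to0$ in the sector of Lemma 3.1. This proves the first formula, with convergence locally uniform in $t$.

For the solution from $0$ we have $Z(s)^2=-4p_js(1+o(1))$. Therefore

$$a_j(t)=\Phi_{t-s}(\phi_j(t-s)+Z(s))=a_j(t-s)-2p_j\Phi_t''(\phi_j)s+o(s),$$

which proves the second formula.

Finally, a point joins the cluster at time $t$ only if its forward trajectory $\dot w=-V_t(w)$ reaches some $\phi_j(t)$. By uniqueness in Lemma 3.1, that point is $a_j(t)$. ∎

**Proposition 3.4.** *The model has a unique solution on $[0,\infty)$.*

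*Proof.* By (3.6), condition (2.3) says that $p_j$ is proportional to $\exp(-\eta\operatorname{Re}U_j)$. We regard this as a fixed point equation for continuous weights on $[0,T]$.

Lemma 3.2 and part 1 of Lemma 3.1 bound $U_j$ uniformly over all positive weights. The fixed point map therefore takes values in $\{\min_jp_j\ge d\}$ for some $d>0$. On this set, (3.5) and Grönwall's inequality for (2.2) bound the difference of two images by $A\int_0^t(t-s)^{-1/2}|p-\tilde p|(s)\,ds$. The map is a contraction in the norm $\sup_te^{-Ct}|p(t)|$ for large $C$. ∎

The next lemma will be used for short arms.

**Lemma 3.5.** *For every $y>0$,*

$$\beta_j(t)\le\frac{\sinh y}{|\Phi_t'(\phi_j+iy)|}\le\frac{e^{-t}}{2r_0}.\tag{3.8}$$

*Moreover,*

$$\log\frac{\beta_j(t)}{\beta_j(0)}\ge-\int_0^t\Big(p_j+\sum_{l\ne j}p_l\csc^2\frac{\phi_j-\phi_l}2\Big)ds.\tag{3.9}$$

*Proof.* If $F$ is univalent in the upper half-plane, then $|2i(\operatorname{Im}z)F''/F'+2|\le4$ [7, Proposition 1.2]. Consequently $y/|F'(iy)|$ is non-decreasing. Apply this to $F(z)=\Phi_t(\phi_j+2\arcsin z)$. It shows that the middle term of (3.8) is non-decreasing in $y$. The outer terms are its limits at $0$ and $\infty$.

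For (3.9), integrate (3.2) over a short interval $[0,s]$, starting from the tip. This gives

$$|\Phi_t''(\phi_j)|=\frac{|\Phi_{t-s}'(\phi_j(t-s)+Z(s))|}{|\sin Z(s)|}\,e^{s(p_j+B_0)+o(s)}.$$

Equation (3.1) gives $\operatorname{Im}Q=O(s^{5/2})$, so $\operatorname{Re}Z/\operatorname{Im}Z=O(s^{3/2})$. By the distortion estimate, replacing $Z$ by $i\operatorname{Im}Z$ changes the fraction by a factor $1+o(s)$. By (3.8), the fraction is then at most $1/\beta_j(t-s)$. Thus the lower left derivative of the continuous function $\log\beta_j$ is at least $-p_j-B_0$, which proves (3.9). ∎

## 4 The linearised model

In this section $k=n$. Let $\Pi$ be the projection onto vectors with sum zero, and let $\chi_*$ and $g_*$ be the control and initial function of the star. Write

$$x_j=p_j-\frac1n,\qquad \psi=\Pi(\phi-\phi^*),\qquad u_j=-\operatorname{Re}\big(U_j-g_*(0)\big).$$

Applied to the star, (3.7) shows that $U_t[\chi_*,g_*]=g_*(0)$. It also shows that $U_t[\chi,g_*]$ is unchanged if we increase $t$ and extend $\chi$ by $\chi_*$. By (3.5), the derivative of $U_t[\,\cdot\,,g_*]$ at $\chi_*$ is therefore integration against a kernel that is $O(\zeta)$ and independent of $t$.

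So, to first order and for unperturbed initial data,

$$\dot\psi=-L\psi+Hx,\qquad u=J_1*x+J_2*\psi,\qquad |J_1|+|J_2|\le A\zeta.\tag{4.1}$$

All these matrices commute with cyclic shifts. They act diagonally on the *modes* $(e^{im\phi_j^*})_j$, $1\le m\le n-1$.

For mode $m$ and Laplace variable $\lambda$, put

$$\kappa=\frac2n,\qquad \mu=1-\frac{2m}n,\qquad b=\frac{1-\mu^2}2,\qquad \Lambda=\kappa\lambda.$$

Define $q(\tau)=e^{-\tau}\cosh\mu v$, where $v\ge0$ is determined by $\cosh v=e^\tau$.

**Proposition 4.1.** *On mode $m$, the matrix $L$ has eigenvalue $nb/2\ge1/2$. The solution of (4.1) with $\psi(0)=0$ satisfies $\hat u=nR_m(\lambda)\hat x$, where*

$$R_m(\lambda)=1-(\Lambda+\kappa)\,\frac{1-b\,\hat q(\Lambda)}{\Lambda+b}.\tag{4.2}$$

**Proposition 4.2.** *If $n=2$, then $R_1\equiv0$. If $n\ge3$, then on $\operatorname{Re}\lambda\ge0$ the function $R_m$ is real only for real $\lambda$. On $[0,\infty)$ it decreases strictly from $1-\kappa h(\mu)$ to $0$.*

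The function $h$ is even and increases on $[0,1]$. The smallest value of $|\mu|$ is $0$ for even $n$ and $1/n$ for odd $n$. Hence $\max_mR_m(0)=1/\eta_n$, and the two propositions have the following consequence.

**Corollary 4.3.** *If $\eta<\eta_n$, no function $1-\eta R_m$ vanishes in $\operatorname{Re}\lambda\ge0$. If $\eta>\eta_n$, one of them has a positive real zero.*

*Proof of Proposition 4.1.* Comparing residues and limits at $\pm i\infty$ gives

$$S(w):=\frac1n\sum_le^{im\phi_l^*}\cot\frac{w-\phi_l^*}2=\frac{e^{-in\mu w/2}}{\sin(nw/2)}.$$

Expand this identity, and the corresponding one for $V_*$, at $w=0$. We obtain

$$\sum_{l=1}^{n-1}e^{im\phi_l^*}\cot\frac{-\phi_l^*}2=-in\mu,\qquad \frac1{2n}\sum_{l=1}^{n-1}\frac{1-e^{im\phi_l^*}}{\sin^2(\phi_l^*/2)}=\frac{nb}2.$$

These are the eigenvalues of $H$ and $L$. If $nx$ and $\psi$ have amplitudes $X$ and $\Psi$ in mode $m$, then

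$$\hat\Psi=\frac{-i\kappa\mu\,\hat X}{\Lambda+b},\qquad \delta V=-XS+\Psi S',$$

where $\delta V$ is the first variation of $V$.

We compute $u$ through the motion of the tips. When $\Phi_0=\Phi_*$, we have $\Phi_*'/\Phi_*=1/V_*$, so along the backward trajectory from the tip

$$\log a_j(t)=\log\Phi_*(\phi_j(t))+\int_0^t\frac{V_{t-s}(w(s))}{V_*(w(s))}\,ds.$$

The integrand is holomorphic in the size of the perturbation and uniformly $O(s^{-1/2})$, so we may differentiate under the integral. At the star the ratio equals $1$ for every $w$, and $\Phi_*'(\phi_j^*)=0$. The first variation of $\log a_j$ is therefore

$$\alpha_j(t)=\int_0^t\frac{\delta V_{t-s}}{V_*}(w_*(s))\,ds.$$

By symmetry it suffices to consider the tip at $0$. The unperturbed trajectory is $w_*(s)=i\kappa v$, where $\cosh v=e^\tau$ and $\tau=s/\kappa$. On it,

$$\frac S{V_*}=-\frac{e^{\mu v}}{\cosh v},\qquad \frac{S'}S=\frac{\mu-\coth v}{i\kappa}.$$

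For real $\lambda>0$, the multiplier taking $\hat X$ to $\hat\alpha$ is thus

$$\kappa\int_0^\infty e^{-(\Lambda+1)\tau}e^{\mu v}\Big(1+\frac{\mu(\mu-\coth v)}{\Lambda+b}\Big)d\tau.$$

This is real, and complex conjugation exchanges the modes with parameters $\mu$ and $-\mu$. So the multiplier for $\operatorname{Re}\alpha$ is the part that is even in $\mu$. Since $q'=-q+\mu e^{-\tau}\sinh\mu v\coth v$ and $q(0)=1$, this part equals

$$\kappa\int_0^\infty e^{-\Lambda\tau}\Big(q-\frac{2bq+q'}{\Lambda+b}\Big)d\tau=\kappa\,\frac{1-b\hat q(\Lambda)}{\Lambda+b}.$$

Finally, linearise the time integral of $\dot a_j=4r_0p_je^{t-i\phi_j+U_j}$ and take real parts. This gives

$$e^t\operatorname{Re}\alpha_j(t)=\int_0^te^s(nx_j-u_j)\,ds.$$

Hence $\hat u=n\hat x-(1+\lambda)\widehat{\operatorname{Re}\alpha}$. This proves (4.2) for $\lambda>0$, and analytic continuation gives the rest. ∎

*Proof of Proposition 4.2.* Let $I_0=\int q\,d\tau$ and $I_1=\int\tau q\,d\tau$. Integration by parts, followed by the identity $1/\cosh v=2e^{-v}-e^{-2v}/\cosh v$, gives

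$$I_0=1+\mu\int_0^\infty\frac{\sinh\mu v}{\cosh v}\,dv=\frac1b-h(\mu).$$

Therefore $R_m(0)=1-\kappa h(\mu)$. Also $I_1\ge1$, since $q\ge e^{-\tau}$. The bound $1/\cosh v\le2e^{-v}$ gives $h(\mu)\le1+\mu^2/4$.

The key fact is that

$$\rho:=-(q'+\kappa q)=e^{-\tau}\big((1-\kappa)\cosh\mu v-\mu\sinh\mu v\coth v\big)\ge0.$$

This holds because $|\mu|\le1-\kappa$ and $|\tanh\mu v|\le\tanh v$. In terms of $\rho$,

$$R_m=\frac{2b-\kappa-b\hat\rho(\Lambda)}{\Lambda+b}.$$

For $n=2$ the numerator vanishes identically. In general $R_m\to0$ as $\lambda\to+\infty$.

Let $\Lambda=\sigma+i\omega$ with $\sigma\ge0$ and $\omega>0$. Then

$$|\Lambda+b|^2\operatorname{Im}R_m=-\omega(2b-\kappa)+b\int_0^\infty\rho\,e^{-\sigma\tau}\big(\omega\cos\omega\tau+(\sigma+b)\sin\omega\tau\big)d\tau.$$

Use $\cos\omega\tau\le1$, $\sin\omega\tau\le\omega\tau$ and $e^{-\sigma\tau}(1+\sigma\tau)\le1$. The right side is then at most $-\omega\Delta$, where

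$$\Delta=2b-\kappa-b\int_0^\infty(1+b\tau)\rho\,d\tau.$$

Now $\int\rho=1-\kappa I_0$ and $\int\tau\rho=I_0-\kappa I_1$. Hence

$$\Delta/b=(b-\kappa)h(\mu)+\kappa bI_1.$$

If $\mu=0$, this equals $(1-\kappa)/2$, which is positive for $n\ge3$. If $\mu\ne0$, we use $b\ge\kappa(1+|\mu|)/2$ to obtain

$$\Delta/b\ge\frac{\kappa(1-|\mu|)}2\big(1+|\mu|-h(\mu)\big)>0.$$

So $\operatorname{Im}R_m<0$ for $\omega>0$, and by conjugation $\operatorname{Im}R_m>0$ for $\omega<0$. Dividing by $\omega$ and letting $\omega\downarrow0$ shows that $R_m'<0$ on $[0,\infty)$. ∎

## 5 From linear to nonlinear stability

We use two theorems of Paley and Wiener [4, Chapter 2, Theorems 4.1 and 4.3]. Let $J$ be an integrable matrix function on $[0,\infty)$.

* If $\det(I-\hat J)\ne0$ on $\operatorname{Re}\lambda\ge0$, the solution of $\xi=J*\xi+F$ satisfies $\sup_{[0,T]}|\xi|\le A\sup_{[0,T]}|F|$, with $A$ independent of $T$.
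* If $\det(I-\hat J)\ne0$ on $\operatorname{Re}\lambda=0$, every solution that is bounded on $[0,\infty)$ satisfies $\sup|\xi|\le A\sup|F|$.

We now allow $k\ge n$. The vectors $\psi$ and $u$ refer to the long arms, and

$$x_j=\frac{\beta_j^\eta}{\sum_{l\le n}\beta_l^\eta}-\frac1n,\qquad \xi=(x,\psi),\qquad \tilde p=\sum_{l>n}p_l.$$

To first order $x=\frac\eta n\Pi u$. Define a kernel $J=O(\zeta)$ by

$$J*\xi=\Big(\frac\eta n\Pi(J_1*x+J_2*\psi),\ (e^{-L\,\cdot}H)*x\Big).$$

Proposition 4.1 gives

$$\det(I-\hat J(\lambda))=\prod_{m=1}^{n-1}\big(1-\eta R_m(\lambda)\big).\tag{5.1}$$

Fix a thin complex neighbourhood $N$ of $[0,1]$. By (3.3), it contains the trajectories $Y$ of all controls near $\chi_*$. We measure the initial perturbation by

$$d_0=\max_{j\le n}\Big(|\phi_j(0)-\phi_j^*|+\sup_N|g_j-g_*|\Big).$$

Applying Cauchy's estimate to (3.5), we find that for $\chi$ near $\chi_*$

$$\big|\big(DU_t[\chi,g_*]-DU_t[\chi_*,g_*]\big)\chi'\big|\le A\|\chi-\chi_*\|_\infty\int_0^t\zeta\,|\chi'|\,ds,\tag{5.2}$$

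where $D$ is the derivative in the control.

**Proposition 5.1.** *Let $\eta<\eta_n$. There are $\gamma,\delta_0>0$ with the following property. Let $d_0\le d\le\delta_0$. Suppose that on $[0,T]$ we have $|\xi|\le\delta_0$ and $\tilde p(t)\le de^{-t}$, and that $\phi_l$ is at distance at least $\pi/(2n)$ from $\phi_j$ whenever $j\le n<l$. Then*

$$|\xi(t)|+\max_{j\le n}|U_j(t)-g_*(0)|\le Ade^{-\gamma t}\qquad(0\le t\le T),$$

*with $A$ independent of $T$ and $d$.*

*Proof.* We simplify $U_j$ in three steps.

* Remove the weights of the short arms and renormalise the others. By (3.5), this costs $A\,\zeta*\tilde p$. The resulting control is a smooth function of $\xi(t-s)$.
* Replace $g_j$ by $g_*$. Both vanish at $1$, so by (3.3) this costs $Ad_0e^{-t/2}$.
* Linearise in $\xi$. By (5.2), this costs $A\delta_0\,\zeta*|\xi|$.

Equations (2.2) and (2.3) give

$$\dot\psi=-L\psi+Hx+O(|\xi|^2+\tilde p),\qquad x=\frac\eta n\Pi u+O(|u|^2).$$

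Together these estimates show that

$$\xi=J*\xi+F,\qquad |F(t)|\le Ade^{-t/4}+A\delta_0(\zeta*|\xi|)(t).$$

The determinant (5.1) is holomorphic for $\operatorname{Re}\lambda>-1/3$ and tends to $1$ at infinity. By Corollary 4.3 it has no zeros in $\operatorname{Re}\lambda\ge-\gamma$, for some $\gamma\in(0,1/4)$.

Apply the first Paley–Wiener theorem to $e^{\gamma t}J(t)$. In the norm $\|\xi\|=\sup_{t\le T}e^{\gamma t}|\xi(t)|$, it gives $\|\xi\|\le Ad+A\delta_0\|\xi\|$. For small $\delta_0$ this bounds $\xi$, and the three steps above then bound $U_j$. ∎

For instability, take $k=n$ and $\varrho=0$. Then $\Phi_0/\Phi_0'$ is real on the real axis, has simple poles exactly at the points $\phi_l(0)$, and tends to $i$ at $i\infty$. By reflection,

$$\frac{\Phi_0(w)}{\Phi_0'(w)}=-\sum_l\pi_l\cot\frac{w-\phi_l(0)}2,\qquad \pi_l>0,\quad \sum_l\pi_l=1.\tag{5.3}$$

Conversely, (5.3) defines a starlike map onto the complement of $n$ needles. The weights of the solution do not depend on $r_0$, so we use $\mathbf z=(\pi,\phi(0))$ as the parameter. The functions $g_j$ on $N$ depend smoothly on $\mathbf z$. Let $\mathbf z_*$ be the parameter of the star.

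**Proposition 5.2.** *Let $\eta>\eta_n$. For small $\delta>0$, the set of $\mathbf z$ with $|\mathbf z-\mathbf z_*|\le\delta$ and $\sup_t|\xi(t)|\le\delta$ has Lebesgue measure zero.*

*Proof.* Take two parameters in this set. Let $\mathbf e$ be their difference, and let $W$ be the difference of the corresponding functions $\xi$. By (3.3), (3.5), (5.2) and the smooth dependence on $\mathbf z$,

$$W=J*W+\mathcal L\mathbf e+F,\qquad |F|\le A\delta\big(\zeta*|W|+|\mathbf e|\big).\tag{5.4}$$

Here $\mathcal L$ is the derivative of the equations with respect to the initial data at the star. It is a fixed linear map into bounded functions of time.

Choose $m$ and $\lambda_0>0$ with $\eta R_m(\lambda_0)=1$. Choose $\gamma\in(0,\lambda_0)$ so that (5.1) has no zero on $\operatorname{Re}\lambda=\gamma$. The second Paley–Wiener theorem, applied to $e^{-\gamma t}J(t)$, gives $\sup_te^{-\gamma t}|W(t)|\le A|\mathbf e|$ for small $\delta$.

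Let $\mathbf v$ be a left null vector of $I-\hat J(\lambda_0)$ in the block of mode $m$. Its $x$-component is non-zero, because the $\psi$-row of that block is non-zero. Define the linear functional $\Theta(\mathbf e)=\mathbf v\cdot\widehat{\mathcal L\mathbf e}(\lambda_0)$. Transforming (5.4) at $\lambda_0$ and pairing with $\mathbf v$ gives

$$|\Theta(\mathbf e)|\le A\delta|\mathbf e|.$$

If $\Theta\ne0$ and $\delta$ is small, this places our set in a Lipschitz graph over a proper subspace. Such a graph has measure zero.

It remains to show that $\Theta\ne0$. Put $x_j^0=\cos m\phi_j^*$ and $\pi_j=1/n+\epsilon x_j^0$. As $L$ is invertible on vectors with sum zero, the implicit function theorem gives points $\phi(0)$ at which all the velocities (2.2), with weights $\pi$, are equal. These velocities vanish, since $\sum_j\pi_j\dot\phi_j=0$. Let $\mathbf e^0$ be the derivative of this parameter at $\epsilon=0$.

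If the weights are held equal to $\pi$, then (5.3) shows that $\Phi_t=e^t\Phi_0$. Hence $\psi$ and $u$ are constant in time. Let $\xi^0=(x^0,\psi^0)$ be the corresponding first variation. The effect of the initial data on $u$ tends to zero as $t\to\infty$, so the constant first variation of $u$ is $nR_m(0)x^0$. Thus

$$J*\xi^0+\mathcal L\mathbf e^0=\xi^0+\big((\eta R_m(0)-1)x^0,\,0\big).$$

Transform at $\lambda_0$ and pair with $\mathbf v$. This gives

$$\Theta(\mathbf e^0)=\lambda_0^{-1}(\eta R_m(0)-1)\,\mathbf v\cdot(x^0,0),$$

which is non-zero because $R_m(0)>R_m(\lambda_0)=1/\eta$. ∎

## 6 Proof of main theorems

We first translate Definition 2.3 into the quantities used above.

**Lemma 6.1.** *As $\varepsilon\to0$, the following hold uniformly over $\varepsilon$-close configurations: $\Phi_0\to\Phi_*$ uniformly on $0\le\operatorname{Im}w\le1$, $r_0\to r_*$, and $d_0\to0$. The preimages of the short tips tend to the set of midpoints $\phi_j^*+\pi/n$.*

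*Proof.* Along any sequence with $\varepsilon\to0$, the sets $K_0$ converge to the star and are uniformly locally connected. By Carathéodory's kernel theorem, the maps converge locally uniformly. By [7, Corollary 2.4], uniform local connectedness upgrades this to uniform convergence up to the boundary.

The midpoints are the only zeros of $\Phi_*$, which locates the short tips. On the real interval $|w-\phi_j^*|\le\pi/(2n)$, the map $\Phi_0$ eventually takes values in the $j$th needle. Reflection extends the convergence to a complex neighbourhood of $\phi_j^*$. Hurwitz's theorem and Cauchy's estimate then give $d_0\to0$. ∎

*Proof of Theorem 2.4.* For part 1, take $\varepsilon$ so small that $|\xi(0)|<\delta_0$ and $Ad_0<\delta_0/2$ in Proposition 5.1. Then $|\xi|$ can never reach $\delta_0$, so the proposition applies for all time.

By (2.2), $\dot\phi_j=O(d_0e^{-\gamma t})$, so the arms converge to the star. Since $e^{g_*(0)}=n/(4r_*)$, formula (3.6) gives

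$$\dot a_j(t)=\frac{r_0}{r_*}\,e^{t-i\phi_j(t)}\big(1+O(d_0e^{-\gamma t})\big).\tag{6.1}$$

Hence $e^{-t}a_j(t)\to(r_0/r_*)e^{-i\phi_j(\infty)}$, and the Hausdorff convergence follows.

For part 2, Lemma 6.1 and (5.3) show that $\mathbf z\to\mathbf z_*$ as $\varepsilon\to0$. If $x$ stays small, then so does $\psi$, because $L$ is positive definite on vectors with sum zero. Proposition 5.2 therefore shows that the exceptional parameters $(\mathbf z,r_0)$ form a null set. The $2n$ lengths and directions are smooth functions of these $2n$ parameters, so the exceptional configurations also form a null set.

For part 3, take $\Phi_0=(\cos(nw/2)+a)^{2/n}$ with $a\in(-1,1)$. This satisfies (5.3) with $\phi(0)=\phi^*$ and alternating weights $\pi_\pm=(1\pm a)/n$. These points are stationary by symmetry. The needles have lengths $\ell_\pm=(1\pm a)^{2/n}$, and (5.3) gives

$$\beta_\pm=2\pi_\pm/\ell_\pm\propto(1\pm a)^{1-2/n}.$$

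For $\eta=n/(n-2)$, the map $e^t\Phi_0$ therefore satisfies (2.3). ∎

*Proof of Theorem 2.5, part 1.* Since $(n-1)(\eta-1)>1$, we can choose $\sigma>0$ with $(n-1-\sigma)(\eta-1)\ge1+\sigma$. We will choose $\delta$, then $r$, then $\varepsilon$ small. The constants $A$ below do not depend on these three numbers.

Suppose that on $[0,T]$:

* (a) $|\xi|\le\delta$;
* (b) $\phi_l$ is at distance at least $\pi/(2n)$ from $\phi_j$ whenever $j\le n<l$;
* (c) $\tilde p(t)\le\delta^2e^{-t}$;
* (d) $|a_l|\le r/2$ for $l>n$.

We show that all four then hold strictly on $[0,T]$. They hold strictly at time $0$, by Lemma 6.1 and the case $t=0$ of (6.2) below. By continuity they will therefore hold for all time.

*The long arms.* Proposition 5.1 with $d=\delta^2$ gives $|\xi|\le A\delta^2<\delta$, which improves (a). It also gives $\beta_j\asymp e^{-t}$ for $j\le n$. Formula (6.1) holds with $\delta^2$ in place of $d_0$, so $|a_j|\ge1/2$ for $j\le n$.

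*The short arms.* Let $G_t=\operatorname{Im}\Phi_t^{-1}$ be the Green function. Let $M(t)$ be its supremum over $\{|z|\le2r\}\setminus K_t$. Lemma 6.1 and the formula for $\Phi_*$ give $M(0)\le Ar^{n/2}$.

For fixed $z$, the function $y=G_t(z)$ satisfies $\dot y=-\operatorname{Im}V_t$, which is minus the sum in (3.4). At the star,

$$\frac1n\sum_{j\le n}\frac1{1-\cos(x-\phi_j^*)}=\frac n2\csc^2\frac{nx}2\ge\frac n2\qquad\text{for all real }x.$$

Discard the positive terms of the short arms. By compactness, $\dot y\le-\frac12(n-\sigma)y$ when $\delta$ and $y$ are small. Hence

$$M(t)\le Ar^{n/2}e^{-(n-\sigma)t/2}.$$

In the annulus $r/2<|z|<2r$, the cluster consists only of the $n$ original long needles. Reflection across them gives $|\nabla G_t|\le AM(t)/r$ on $|z|=r$.

For $l>n$, the curve $y\mapsto\Phi_t(\phi_l+iy)$ runs from $a_l(t)$ to $\infty$, so it crosses this circle. At the crossing point $y\le M(t)$ and $1/|\Phi_t'|=|\nabla G_t|$. Thus (3.8) gives

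$$\beta_l(t)\le AM(t)^2/r\le Ar^{n-1}e^{-(n-\sigma)t}.\tag{6.2}$$

It follows that

$$p_l\le A(e^t\beta_l)^\eta\le Are^{-t},\qquad |\dot a_l|\le Ae^{\eta t}\beta_l^{\eta-1}\le Ar^{(n-1)(\eta-1)}e^{-\sigma t}.$$

For small $r$, the first bound improves (c). The second shows that each short arm grows by less than $r/8$ in total, which improves (d).

*Separation.* Consider the short tips between $\phi_j$ and the next long tip. Let $v_1<v_2<\cdots$ be their offsets from $\phi_j$, and put $d=\pi/(4nk)$. By (a)–(c),

$$\dot v_i=\cot\frac{nv_i}2+O(\delta)+\sum_{i'\ne i}p_{i'}\cot\frac{v_i-v_{i'}}2,$$

where $p_{i'}$ is the weight of the tip with offset $v_{i'}$.

We claim that $v_i<\pi/n+id$ for every $i$. This holds initially by Lemma 6.1. At a first time of equality, the tips to the left of $v_i$ are at distance at least $d$, so they contribute $O(\delta^2)$. The tips to its right contribute negatively. Hence $\dot v_i\le-\tan(nd/2)+O(\delta)<0$, a contradiction.

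The symmetric argument gives a lower bound. Thus $|v_i-\pi/n|<\pi/(4n)$, which improves (b).

All four conditions therefore hold for all time. The short arms have bounded length, and the long arms converge to the star and survive, as in Theorem 2.4. ∎

*Proof of Theorem 2.5, part 2.* Suppose the first $n$ arms converge to the star. Let $v$ be the offset of $\phi_k$ from the long tip on its left.

For any fixed $d>0$, equation (2.2) shows that at large times $\dot v$ is bounded below by a positive constant whenever $v\le\pi/n-d$. The same argument applies to the offset from the long tip on the right. Hence $v\to\pi/n$.

The integrand in (3.9) for the $k$th arm therefore tends to $n$, and $\beta_k(t)\ge e^{-(n+o(1))t}$. By (3.8), $\sum_l\beta_l^\eta\le Ae^{-\eta t}$. So

$$|\dot a_k|=\frac{2\beta_k^{\eta-1}}{\sum_l\beta_l^\eta}\ge\exp\big((1-(n-1)(\eta-1)-o(1))\,t\big).$$

Since $(n-1)(\eta-1)<1$, the $k$th arm has unbounded length. ∎
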